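\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\range}{range}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\para}{\par\bigskip\noindent}

\title{Lipschitz Functions on Random Graphs and Hypercubes}
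\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Korsky proved that the growth constant of Lipschitz functions on $G=G(n,d/n)$ satisfies $\log c(G)=\pi^2/(6d)+o(d^{-1})$ with high probability, as $n\to\infty$ and then $d\to\infty$. We show that $\log c(G)$ converges to a limit $\gamma(d)$ for every $d>0$, and that
\[
  \gamma(d)=\frac{\pi^2}{6d}-\frac{\pi^4}{36d^3}+O\left(\frac{\log^6 d}{d^4}\right).
\]
We also find the asymptotics of $\log c(G)$ for every growing degree $d\le n$. Finally, we close the logarithmic gap for the hypercube by proving
\[
  \log c(Q_d)=\frac{\pi^2}{6d}+O(d^{-5/4}\log d).
\]
The same leading term holds for all $d$-regular graphs with codegrees $o(d/\log d)$, and this condition is best possible.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and $k$ components. Call $x\in\RR^V$ Lipschitz if $|x_u-x_v|\le1$ for all $uv\in E$. Choose a root in each component, let $P_G$ be the polytope of Lipschitz functions vanishing at the roots, and put
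\[
  Z(G):=\Vol(P_G),\qquad c(G):=Z(G)^{1/(n-k)}.
\]
The choice of roots does not affect these quantities. The constant $c(G)$ comes from work of Korsky, Saffat and Aiylam \cite{KSA}: the number of rooted integer-valued functions that change by at most $h$ across each edge is asymptotic to $(c(G)h)^{n-k}$ as $h\to\infty$. For $G(n,d/n)$ they placed $\log c$ between the orders $1/d$ and $\log^2d/d$. Korsky \cite{Korsky} then showed that, with high probability,
\begin{equation}\label{eq:old}
  \log c(G(n,d/n))=\frac{\pi^2}{6d}+o(d^{-1})
\end{equation}
when $n\to\infty$ before $d\to\infty$. This leaves open the existence of a limit for fixed $d$, the size of the error, and the case of degrees growing with $n$. Our main theorem answers these three questions. Write $p=d/n$, $q=1-p$ and $(q;q)_\infty=\prod_{j\ge1}(1-q^j)$.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $d_0$ such that the following hold for $G=G(n,d/n)$ as $n\to\infty$.
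\begin{enumerate}[label=(\roman*)]
\item For each fixed $d>0$, $\log c(G)$ converges in probability to a constant $\gamma(d)$.
\item If $d_0\le d=d(n)\le\sqrt n$, then with high probability
\[
  \left|\log c(G)-\frac{\pi^2}{6d}+\frac{\pi^4}{36d^3}\right|
  \le C\left(\frac{\log^6d}{d^4}+\frac{\log^3n}{\sqrt{nd^3}}+\frac{\log n}{n}\right).
\]
In particular, $\gamma(d)=\pi^2/(6d)-\pi^4/(36d^3)+O(d^{-4}\log^6d)$ as $d\to\infty$.
\item If $n^{1/3}\log^3n\le d=d(n)\le n$, then with high probability
\[
  Z(G)=(1+o(1))\cdot\frac{n}{(q;q)_\infty}.
\]
\end{enumerate}
\end{theorem}

\smallskip
\noindent
Together, (ii) and (iii) give $\log c(G)=(1+o(1))\bigl(\frac{\pi^2}{6d}+\frac{\log n}{n}\bigr)$ with high probability whenever $d\to\infty$. Thus \eqref{eq:old} persists exactly when $d=o(n/\log n)$. The exponent $1/3$ in (iii) is optimal (Remark~\ref{rem:third}).

\para
For the lower bound we confine the function to an interval of length slightly more than one. The expected volume is then an average of Gaussian binomial coefficients. It is inflated by graphs with atypically few edges, and conditioning on the number of edges produces the term $-\pi^4/(36d^3)$. An entropy inequality shows that the remaining randomness contributes only $O(d^{-4}\log^6d)$.

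\para
For the upper bound we anchor the function at its median. A vertex at distance more than one from the median then conflicts with half of all vertices, so no flatness lemma is needed. The limit in (i) exists because $n^{-1}\log Z$ is determined by the local structure of the graph, up to an arbitrarily small error.

\para
For the hypercube, Korsky \cite{Korsky} obtained
\[
  \frac{\pi^2}{6d}+o(d^{-1})\le\log c(Q_d)\le\left(\frac34+o(1)\right)\frac{\log d}{d}.
\]
We show that the lower bound is the truth, as a case of a theorem about all regular graphs.

\begin{theorem}\label{thm:regular}
There are absolute constants $C,\kappa_0>0$ such that the following hold for every $d$-regular graph $G$ with $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item $\log c(G)\ge\pi^2/(6d)-Cd^{-5/4}\log d$.
\item If any two distinct vertices have at most $\kappa d$ common neighbors, where $\kappa\le\kappa_0$, then
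\[
  \left|d\log c(G)-\frac{\pi^2}{6}\right|\le C\left(\kappa^{1/4}\log\frac1\kappa+\kappa\log d\right).
\]
\end{enumerate}
In particular, $\log c(Q_d)=\pi^2/(6d)+O(d^{-5/4}\log d)$.
\end{theorem}

\smallskip
\noindent
Part (ii) also applies to high-dimensional tori and to random regular graphs. It gives the constant $\pi^2/6$ whenever $\kappa\log d\to0$, and that hypothesis cannot be relaxed (Remark~\ref{rem:sharp}). Its proof covers a constant fraction of $P_G$ by few boxes and uses log-concavity to compare each box with a standard one.

\para
We take from \cite{Korsky} the Gaussian binomial integral, the use of a short interval for the lower bound, and the forest that controls outlying vertices. The logistic profile also first appears there. The recursion in Lemma~\ref{lem:profile} follows the method of Gamarnik and Katz \cite{GK}, and Lemma~\ref{lem:lift} adapts the lifting arguments of Ruozzi \cite{Ruozzi} and Csikv\'ari \cite{Csikvari}. Our locality theorem is an analogue of Lyons's theorem on spanning trees \cite{Lyons}. Its last step is the Langevin argument that Montanari and Ren \cite{MR} used for smooth, strongly log-concave models. The related question of typical flatness is studied in \cite{PSY,KLP}.

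\para
We write $\zeta=\pi^2/6$. Implicit constants and the letter $C$ denote absolute constants, unless a subscript indicates otherwise.

\section{Preliminaries}

\subsection{Volume in a Box}

For $0\le s\le1/16$ let $J_s=[-\frac12-s,\frac12+s]$, and let $B_s(G)$ be the volume of the set of Lipschitz functions $V\to J_s$. The \emph{core} of $J_s$ is $[-\frac12+s,\frac12-s]$, and the two remaining intervals of length $2s$ are its \emph{layers}. Two points of $J_s$ at distance more than one must lie in opposite layers.

\begin{lemma}[Box estimates]\label{lem:box}
Let $X$ be a uniformly random Lipschitz function $V\to J_s$.
\begin{enumerate}[label=(\alph*)]
\item Any $j$ distinct coordinates of $X$ all lie in the layers with probability at most $(8s)^j$. Adding an edge multiplies $B_s$ by a factor in $[1-64s^2,1]$, and adding a vertex with any neighbors multiplies it by a factor in $[1-2s,1+2s]$.
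\item $B_s(G)\le(1+2s)^kZ(G)$. If $G$ is connected, then also $B_s(G)\le2sZ(G)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given the other coordinates, $X_v$ is uniform on a subinterval of $J_s$ containing the core. This proves the claim about vertices, and shows that $X_v$ lies in a layer with conditional probability at most $8s$. Adding $uv$ multiplies $B_s$ by $1-\PP(|X_u-X_v|>1)$, so (a) follows. For connected $G$,
\[
  B_s(G)=\int_{P_G}(1+2s-\range(x))_+\dd x .
\]
The integrand is at most $1+2s$. It is also at most $2s+(1-\range(x))_+$, whose second term integrates to $B_0(G)=1$.
\end{proof}

\subsection{Gaussian Binomial Estimates}

Put $(q;q)_r=\prod_{j=1}^r(1-q^j)$ and $\qbinom Nr=(q;q)_N/((q;q)_r(q;q)_{N-r})$. For a real vector $x$, let $b(x)$ count the unordered pairs $\{u,v\}$ with $|x_u-x_v|>1$.

\begin{lemma}\label{lem:q}
Let $0<p\le1$ and $q=1-p$.
\begin{enumerate}[label=(\alph*)]
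\item The integral of $q^{b(x)}$ over those $x\in[-1,1]^N$ with exactly $r$ positive coordinates is $\qbinom Nr$.
\item $\qbinom Nr\le1/(q;q)_\infty$. If $j\le\min(r,N-r)+1$ and $q^j\le1/2$, then $\qbinom Nr\ge e^{-4q^j/p}/(q;q)_\infty$.
\item $-\log(q;q)_\infty=\zeta/p+O(\log(2/p))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) are in \cite[Lemmas~4.2 and~2.2]{Korsky}, and we recall the arguments. For (a), order the coordinates by fractional part and record their signs. Each binary word arises with volume one, $b(x)$ is its number of inversions, and the generating function for inversions is $\qbinom Nr$. For (c), compare the sum with the integral of the decreasing function $-\log(1-e^{-y})$ over $(0,\infty)$, which equals $\zeta$. For (b), note that $\qbinom Nr\le1/(q;q)_r$ and
\[
  (q;q)_\infty\qbinom Nr\ge\prod_{i>r}(1-q^i)\prod_{i>N-r}(1-q^i)\ge e^{-4q^j/p}.\qedhere
\]
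\end{proof}

\smallskip
\noindent
Rescaling the layers of $J_s$ to $[-1,0]$ and $[0,1]$ turns (a) into the exact formula
\begin{equation}\label{eq:mean-box}
  \EE\left[B_s(G(n,p))\right]=\EE\left[\sum_{r=0}^K\qbinom Kr\right],\qquad K\sim\operatorname{Bin}(n,2s),
\end{equation}
in which $K$ is the number of vertices in the layers.

\subsection{Standard Tools}

Pr\'ekopa's theorem \cite{Prekopa} says that the volume of the section $\{x:(x,y)\in K\}$ of a convex set $K$ is log-concave in $y$. The Efron--Stein inequality \cite[Chapter~3]{BLM} bounds the variance of a function of independent variables by the sum of its expected conditional variances in single variables. We also use the tensorization of relative entropy \cite[Chapter~4]{BLM}: for a product measure $\mu=\bigotimes_i\mu_i$ and any law $\nu$,
\begin{equation}\label{eq:tensor}
  \KL(\nu\,\|\,\mu)\le\sum_i\EE_\nu\left[\KL\bigl(\nu(\omega_i\in\cdot\mid(\omega_j)_{j\ne i})\,\|\,\mu_i\bigr)\right].
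\end{equation}
Finally, for $d=d(n)\ge d_0$ the largest component $C_1$ of $G(n,d/n)$ satisfies, with high probability,
\begin{equation}\label{eq:giant}
  n-|C_1|\le ne^{-d/2}.
\end{equation}
For bounded $d$ this follows from the giant component theorem \cite[Chapter~5]{JLR}. For $d\to\infty$ it follows from Markov's inequality, since the expected number of vertices in components of order at most $n/2$ is $O(nde^{-d})$.

\section{The Lower Bound}\label{sec:lower}

In this section $d_0\le d\le\sqrt n$ and $s=20\log d/d$. We abbreviate
\[
  \calE:=\frac{n\log^6d}{d^4}+\sqrt{\frac n{d^3}}\cdot\log^3n+\log n .
\]
Let $\calM_m$ be the multigraph on $[n]$ with $m$ edges whose $2m$ endpoints are independent and uniform. Loops and multiplicities do not affect $Z$ or $B_s$. If $m$ is Poisson with mean $nu/2$, the underlying simple graph is $G(n,1-e^{-u/n})$, and we write $\EE_u$ for expectation in this model. The graph $G(n,d/n)$ corresponds to the parameter $t=-n\log(1-d/n)$, for which $n/t=n/d+O(1)$ and $n/t^3=n/d^3+O(1)$. Put $m_0=\lfloor nt/2\rfloor$.

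\begin{lemma}[Annealed volume]\label{lem:annealed}
\[
  \log\EE\left[B_s(\calM_{m_0})\right]\ge n\left(\frac\zeta d-\frac{\zeta^2}{d^3}\right)-O\left(\frac n{d^4}+\log n\right).
\]
\end{lemma}

\begin{proof}
Let $A(u)=\log\EE_u[B_s]$ for $d/2\le u\le2d$. In \eqref{eq:mean-box} we have $K\ge sn$ with probability at least $1/2$. On this event, Lemma~\ref{lem:q}(b) applies to $r=\lfloor K/2\rfloor$ with some $j\ge sn/2$, and $(e^{-u/n})^j\le d^{-5}$. Together with the upper bound in (b) and with (c), this gives
\begin{equation}\label{eq:A}
  A(u)=\frac{\zeta n}{u}+O\left(\frac n{d^6}+\log n\right).
\end{equation}
Put $\alpha(x)=2b(x)/n^2$. Then
\[
  \EE\left[B_s(\calM_m)\right]=\int_{J_s^n}(1-\alpha(x))^m\dd x,\qquad
  e^{A(u)}=\int_{J_s^n}e^{-nu\alpha(x)/2}\dd x .
\]
Under the probability density on $J_s^n$ proportional to $e^{-nt\alpha/2}$, the mean of $e^{n\alpha/2}$ is $e^{A(t-1)-A(t)}$. By Markov's inequality and \eqref{eq:A}, with probability at least $1/2$ under this density,
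\[
  \alpha\le\alpha_0:=\frac2n\bigl(A(t-1)-A(t)+\log2\bigr)=\frac{2\zeta}{t^2}+O\left(\frac1{d^3}+\frac{\log n}n\right).
\]
On this event $\log(1-\alpha)+\alpha\ge-\alpha_0^2/2-\alpha_0^3$. Hence
\[
  \log\EE\left[B_s(\calM_{m_0})\right]\ge A(t)-\log2-\frac{nt}2\left(\frac{\alpha_0^2}2+\alpha_0^3\right),
\]
and the subtracted product is $n\zeta^2/t^3+O(n/d^4+\log n)$.
\end{proof}

\smallskip
\noindent
A single edge changes $\log B_s$ by $O(s^2)$, which is too weak a bound for the next step. The gain comes from the fact that all edges have nearly the same effect.

\begin{lemma}[Annealed versus quenched]\label{lem:gap}
For $1\le m\le nd$,
\[
  \log\EE\left[B_s(\calM_m)\right]-\EE\left[\log B_s(\calM_m)\right]=O(nd^2s^6+d^2s^4).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of the $2m$ endpoints, and let $\mu_\theta$ be proportional to $B_s^\theta\mu$. The derivative of $\theta^{-1}\log\EE[B_s^\theta]$ is $\theta^{-2}\KL(\mu_\theta\|\mu)$. The quantity to be bounded therefore equals
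\begin{equation}\label{eq:herbst}
  \int_0^1\theta^{-2}\KL(\mu_\theta\,\|\,\mu)\dd\theta .
\end{equation}
We apply \eqref{eq:tensor}. Fix an endpoint, let $v$ be the other end of its edge, and let $H$ consist of the other $m-1$ edges. Put $\Delta_{uv}=\PP_H(|X_u-X_v|>1)\le64s^2$, where $X$ is a uniform Lipschitz function on $H$ with values in $J_s$. Under $\mu_\theta$, the conditional probability that the chosen endpoint equals $u$ is proportional to $(1-\Delta_{uv})^\theta$. Relative entropy is at most the $\chi^2$-divergence, so the corresponding term of \eqref{eq:tensor} is at most
\[
  C\theta^2\,\EE\left[g^2\right],\qquad g:=\Delta_{uv}-\Delta_{u'v},
\]
with $u,u'$ independent and uniform. At the cost of a factor two we may take $v$ to be independent and uniform as well, and take $H$ to have the law of $\calM_{m-1}$ tilted by $B_s(H)^\theta$. We claim that
\begin{equation}\label{eq:g}
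  \EE\left[g^2\right]=O(ds^6+ds^4/n).
\end{equation}
Summing over the $2m$ endpoints and using \eqref{eq:herbst} then proves the lemma.

\para
For every $H$, the vertices $u,u',v$ are distinct and pairwise nonadjacent with probability $1-O(d/n)$. The complementary event contributes $O(ds^4/n)$. On the main event, reveal $u,u',v$ and all endpoints of $H$, with one exception: for each of the $D$ non-loop edges meeting $\{u,u'\}$, do not reveal which of these two vertices it meets. Without the tilt, the $D$ hidden bits are independent and fair. With the tilt, their law has bounded density relative to fair bits, since $B_s(H)/B_s(H-u-u')$ lies between $(1-2s)^2$ and $(1+2s)^2$. So it suffices to estimate $g$ for fair bits.

\para
Flipping every bit exchanges $u$ and $u'$ and negates $g$, so $g$ has mean zero. Flipping one bit removes one edge and adds another, neither of which meets $v$. Adding such an edge replaces the probability of $A=\{|X_u-X_v|>1\}$ by $\PP(A\mid (A')^c)$, where $A'$ is the event that the new edge is violated. The event $A\cap A'$ puts at least three distinct vertices in the layers. By Lemma~\ref{lem:box}(a),
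\[
  |\PP(A\mid (A')^c)-\PP(A)|=\frac{|\PP(A)\PP(A')-\PP(A\cap A')|}{1-\PP(A')}=O(s^3).
\]
The same holds for $u'$. Each bit thus changes $g$ by $O(s^3)$, and Efron--Stein bounds the conditional mean of $g^2$ by $CDs^6$. For every $H$, the average of $D$ over $u,u'$ is at most $4m/n\le4d$. This proves \eqref{eq:g}.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
With high probability,
\[
  \log Z(G(n,d/n))\ge n\left(\frac\zeta d-\frac{\zeta^2}{d^3}\right)-O(\calE).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:annealed} and~\ref{lem:gap}, $\EE[\log B_s(\calM_{m_0})]$ satisfies this bound. Each edge changes $\log B_s$ by $O(s^2)$, so its variance is $O(nds^4)$. Moreover, the Poisson number of edges is within $\sqrt{nd}\log n$ of $m_0$ with high probability. Generating both multigraphs from one sequence of edges, we get with high probability
\[
  \log B_s(G)\ge\EE\left[\log B_s(\calM_{m_0})\right]-O(s^2\sqrt{nd}\log n).
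\]
This error is $O(\calE)$. Now apply Lemma~\ref{lem:box}(b), using $k\le1+ne^{-d/2}$ from \eqref{eq:giant}.
\end{proof}

\section{The Upper Bound}

\subsection{Anchoring at the Median}

Put $Z^*(G)=Z(C_1)$ if the largest component $C_1$ has more than $n/2$ vertices, and $Z^*(G)=0$ otherwise.

\begin{lemma}[Expected anchored volume]\label{lem:median}
For all $0<d\le n$,
\[
  \EE\left[Z^*(G(n,d/n))\right]\le\frac n{(q;q)_\infty}\exp\left(4nde^{-d/4}\right).
\]
\end{lemma}

\begin{proof}
Let $h=\lceil n/2\rceil$. Almost every Lipschitz function on $C_1$ has distinct values. Translate it so that its $h$-th smallest value, attained at a vertex $a$, is zero. Give the vertices outside $C_1$ arbitrary values in $(0,1]$. These operations preserve volume, and they produce a Lipschitz function $x$ on $G$ with $x_a=0$ and exactly $n-h$ positive coordinates.

\para
Let $D=\{v:|x_v|>1\}\subseteq C_1$. A spanning tree of $C_1$ rooted at $a$ gives a parent map $\pi:D\to[n]$, along edges of $G$, whose iterates lead out of $D$. We sum over $a$, $D$, the signs of $x$ on $D$, and all maps $\pi$ whose iterates lead out of $D$. Fix these data, and fix $x$ with $|x_v-x_{\pi(v)}|\le1$ for $v\in D$. The probability that the edges $v\pi(v)$ are present and $x$ is Lipschitz is $p^{|D|}q^{b(x)}$.

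\para
At least $n/2$ coordinates of $x$ are nonnegative, and at least $n/2$ are nonpositive. Each vertex of $D$ therefore lies in at least $n/2$ of the pairs counted by $b(x)$. Consequently
\[
  b(x)\ge|D|n/4+b(x'),
\]
where $x'$ is the restriction of $x$ to $[n]\setminus(D\cup\{a\})$. Given $x'$, the coordinates in $D$ range over a set of volume at most $2^{|D|}$. The number of positive coordinates of $x'$ is determined by the fixed data, so $q^{b(x')}$ integrates to at most $1/(q;q)_\infty$ by Lemma~\ref{lem:q}. For a set $D$ of size $j$ there are $2^j$ sign patterns and at most $n^j$ maps $\pi$. Hence
\[
  \EE\left[Z^*\right]\le\frac n{(q;q)_\infty}\sum_j\binom nj\left(4np\,q^{n/4}\right)^j
  \le\frac n{(q;q)_\infty}\exp\left(4nde^{-d/4}\right).\qedhere
\]
\end{proof}

\subsection{Completing the Upper Bound}

\begin{theorem}[Upper bound]\label{thm:upper}
If $d_0\le d\le\sqrt n$, then with high probability
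\[
  \log Z(G(n,d/n))\le n\left(\frac\zeta d-\frac{\zeta^2}{d^3}\right)+O(\calE).
\]
\end{theorem}

\begin{proof}
Use the Poisson model of Section~\ref{sec:lower}, and put $\delta=2\zeta/t$. The likelihood ratio between the parameters $t+\delta$ and $t$ is $(1+\delta/t)^me^{-n\delta/2}$. By Lemmas~\ref{lem:median} and~\ref{lem:q}(c),
\[
  \EE_t\left[Z^*(1+\delta/t)^me^{-n\delta/2}\right]=\EE_{t+\delta}\left[Z^*\right]
  \le\exp\left(\frac{\zeta n}{t+\delta}+O(ne^{-d/5}+\log n)\right).
\]
Apply Markov's inequality, and use $m=nt/2+O(\sqrt{nd}\log n)$. With high probability,
\[
  \log Z^*\le\frac{\zeta n}{t+\delta}+\frac n2\left(\delta-t\log\left(1+\frac\delta t\right)\right)+O(\calE).
\]
The two main terms are $n(\zeta/t-2\zeta^2/t^3)$ and $n\zeta^2/t^3$, up to $O(n/t^5)$. By \eqref{eq:giant}, the other components contribute at most $ne^{-d/2}\log2$ to $\log Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
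Combine Theorems~\ref{thm:lower} and~\ref{thm:upper}, and divide by $n-k=n(1-O(e^{-d/2}+1/n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Take $s=\log^2n/d$ and $j=\lceil3\log n/p\rceil$, so that $j=o(sn)$ and $q^j/p\le n^{-2}$. By \eqref{eq:mean-box} and Lemma~\ref{lem:q}(b),
\[
  \EE\left[B_s\right]\ge\frac{(2sn-2j)e^{-4/n^2}}{(q;q)_\infty}=(1-o(1))\frac{2sn}{(q;q)_\infty}.
\]
Efron--Stein over the edges and Lemma~\ref{lem:box}(a) give $\Var(B_s)\le Cnds^4\,\EE[B_s^2]$, and $nds^4\le1/\log n$. So $B_s=(1+o(1))\EE[B_s]$ with high probability. The graph is connected with high probability and $sn\to\infty$, so Lemma~\ref{lem:box}(b) shows that
\[
  Y:=Z^*(G)\cdot(q;q)_\infty/n\ge1-o(1)
\]
with high probability. On the other hand, $Y\ge0$ and $\EE[Y]\le1+o(1)$ by Lemma~\ref{lem:median}. Hence $Y\to1$ in probability.
\end{proof}

\begin{remark}\label{rem:third}
If $d_0\le d\le n^{1/3}/\log^4n$ and $d_0$ is large, then $\zeta^2n/d^3$ dominates the error in Theorem~\ref{thm:upper}. In this range $Z(G)(q;q)_\infty/n\to0$ in probability.
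\end{remark}

\section{Existence of the Limit}

For a nonempty set $S$ of vertices, let $H/S$ be obtained from $H$ by identifying $S$ to one vertex.

\begin{lemma}[Pinning]\label{lem:pin}
If $H$ has $n$ vertices and $R\ge2$, then
\[
  |\log Z(H)-\log Z(H/S)|\le C(|S|\log R+n/R).
\]
Consequently, deleting a set $T$ of edges changes $\log Z(H)$ by $O(|T|\log R+n/R)$.
\end{lemma}

\begin{proof}
Components missing $S$ cancel, so assume that every component is rooted in $S$. Let $j$ be the number of other vertices of $S$, which we may take to be positive. Let $\Pi$ be the projection of $P_H$ onto these $j$ coordinates. The section of $P_H$ on which they vanish is $P_{H/S}$. For an origin-symmetric convex body in $\RR^N$, the product of the volumes of a $j$-dimensional projection and the orthogonal central section is between $1$ and $\binom Nj$ times the volume of the body. The lower bound follows from Pr\'ekopa's theorem, and the upper bound is due to Rogers and Shephard \cite{RS}. Thus
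\[
  Z(H)\le\Vol(\Pi)\,Z(H/S)\le\binom njZ(H).
\]
We have $[0,1]^j\subseteq\Pi$. Listing the vertices of $S$ along a tour of a spanning tree in each component gives $j$ consecutive distances with sum at most $2n$. Hence $\Vol(\Pi)\le(4n/j)^j$. Since $j\log(n/j)\le j\log R+n/R$, the first claim follows. For the second, let $S$ be the set of endpoints of $T$, so that $H/S=(H-T)/S$.
\end{proof}

\begin{theorem}[Locality]\label{thm:local}
For all $\Delta$ and $\eps>0$ there are $r$ and a function $\phi$ on rooted graphs with the following property. If $H$ has $n$ vertices and maximum degree at most $\Delta$, and $H_r(v)$ is the ball of radius $r$ about $v$, then
\[
  \Bigl|\log Z(H)-\sum_v\phi(H_r(v))\Bigr|\le\eps n.
\]
\end{theorem}

\begin{proof}
Let $R$ be a large integer. A component with fewer than $R$ vertices is visible in each of its $R$-balls, so we may assume that there are none. Define
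\[
  \Psi(x)=\sum_{uv\in E(H)}(|x_u-x_v|-1)_+^2,\qquad
  \calH_\beta(x)=\frac{\|x\|_2^2}{2R^3}+\beta\Psi(x),\qquad
  W_\beta=\int_{\RR^n}e^{-\calH_\beta(x)}\dd x.
\]
We first show that
\begin{equation}\label{eq:soft}
  \log W_R=\log Z(H)+O_\Delta(nR^{-1/4}).
\end{equation}
Let $S$ be a maximal set of vertices with pairwise distances greater than $R$. Then $|S|\le2n/R$, and every vertex is within distance $R$ of $S$. Choose the coordinates off $S$ in $P_{H/S}$, rooted at $S$, and choose those on $S$ in $[0,R^{-1/2}]$. This set has volume $Z(H/S)R^{-|S|/2}$, and on it $\calH_R\le n/(2R)+\Delta|S|$. Lemma~\ref{lem:pin} gives the lower bound in \eqref{eq:soft}.

\para
For the upper bound, split the integral according to the set $T$ of edges with $|x_u-x_v|>1+R^{-1/4}$. Then $R\Psi\ge\sqrt R\,|T|$, and $H-T$ has at most $n/R+|T|$ components. Keep the Gaussian factor at one vertex of each component and discard it elsewhere. With Lemma~\ref{lem:pin}, this gives
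\begin{align*}
  W_R&\le\sum_Te^{-\sqrt R|T|}(1+R^{-1/4})^nZ(H-T)(2\pi R^3)^{(n/R+|T|)/2}\\
  &\le Z(H)\,e^{CnR^{-1/4}}\left(1+R^Ce^{-\sqrt R}\right)^{\Delta n},
\end{align*}
which proves \eqref{eq:soft}.

\para
Now fix $R$. If $X^\beta$ has density $e^{-\calH_\beta}/W_\beta$, then
\[
  \log W_R=\frac n2\log(2\pi R^3)-\int_0^R\EE\left[\Psi(X^\beta)\right]\dd\beta.
\]
For $0\le\beta\le R$, the function $\calH_\beta$ is $R^{-3}$-strongly convex. Its gradient vanishes at $0$ and has Lipschitz constant at most some $L=L(R,\Delta)$. Integration by parts gives $\EE\|X^\beta\|_2^2\le R^3n$. Let $\xi$ be a Brownian motion in $\RR^n$, and let $Y$ solve
\[
  Y_t=\sqrt2\,\xi_t-\int_0^t\nabla\calH_\beta(Y_u)\dd u .
\]
Drive a stationary solution by the same $\xi$. By strong convexity, $Y_t$ is within $L^2$-distance $e^{-t/R^3}\sqrt{R^3n}$ of a copy of $X^\beta$. The $j$-th Picard iterate $Y^{(j)}_t$, started from $Y^{(0)}=\sqrt2\,\xi$, is within $L^2$-distance $\sqrt{2tn}\sum_{i>j}(Lt)^i/i!$ of $Y_t$. Also
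\[
  |\Psi(x)-\Psi(y)|\le C\Delta\|x-y\|_2(\|x\|_2+\|y\|_2).
\]
Choosing $t$ and then $j$ large, depending only on $R,\Delta,\eps$, we make $\EE[\Psi(Y_t^{(j)})]$ differ from $\EE[\Psi(X^\beta)]$ by at most $\eps n/(2R)$. The coordinate of $Y^{(j)}_t$ at $v$ is a function of $H_j(v)$ and the Brownian motions on that ball. So $\EE[\Psi(Y_t^{(j)})]$ is a sum over $v$ of a function of $H_{j+1}(v)$. Integrating over $\beta$ and using \eqref{eq:soft} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $\eps>0$, and delete all edges at vertices of degree greater than $\Delta$. If $\Delta$ is large, then by Lemma~\ref{lem:pin} this changes $\log Z$ by at most $\eps n$ with high probability. The empirical law of the balls of any fixed radius in $G(n,d/n)$ converges in probability to that of the Poisson Galton--Watson tree \cite[Chapter~2]{Hofstad}, so the corresponding law for the truncated graph also converges. By Theorem~\ref{thm:local}, $n^{-1}\log Z(G)$ is with high probability within $3\eps$ of a number independent of $n$. As $\eps$ is arbitrary, it converges in probability to a constant. Finally, $k/n$ converges in probability to a constant less than one.
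\end{proof}

\section{Hypercubes and Regular Graphs}

In Lemmas~\ref{lem:profile}--\ref{lem:cover}, $G$ is $d$-regular with codegrees at most $\kappa d$, where $1/d\le\kappa\le\kappa_0$ and $\kappa_0$ is sufficiently small. Put $\theta=\kappa^{1/4}$. Sums over $(v,w)$ run over ordered pairs of adjacent vertices. A density at the boundary of its support is understood as a one-sided limit.

\subsection{The Boundary Layers}

\begin{lemma}[Boundary profile]\label{lem:profile}
For $\theta\le\tau<1$, put
\[
  \Lambda=\frac{\log(1/\tau)}{1+\tau},\qquad s=\frac\Lambda d,
\]
and let $X$ be a uniform Lipschitz function $V\to J_s$. Let $f_v$ be the density of $X_v$ at $\frac12+s$. For $v\sim w$, let $F_{vw}$ be the density of $X_v-X_w$ at $1$. Then
\[
  f_v=(1+O(\theta))\,\tau,\qquad F_{vw}=(1+O(\theta))\,\frac{1-\tau}d.
\]
\end{lemma}

\begin{proof}
Put $\lambda=1+\tau$, so that $\tau=e^{-\lambda\Lambda}$. For $a\in\RR$ and $|y|\le\Lambda$, define
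\[
  \sigma_a(y)=\frac{\lambda}{1+e^{\lambda(y-a)}}.
\]
Then $0\le\partial_a\log\sigma_a\le2$, and direct integration gives
\begin{equation}\label{eq:sigma}
  \exp\left(-\int_{-y}^\Lambda\sigma_a\right)=\frac{1+\tau e^{\lambda a}}{1+\tau}\cdot\sigma_{-a}(y).
\end{equation}

\para
A \emph{system} assigns to each vertex a subinterval of $J_s$ containing the core, and carries the uniform measure on the Lipschitz functions respecting these intervals. Call it a \emph{$j$-system at $v$} if $v$ has the full interval $J_s$, and so does every vertex outside the closed neighborhoods of some $j$ vertices different from $v$. The two \emph{profiles} of $v$ are the functions sending $y\in[-\Lambda,\Lambda]$ to the density of $X_v$ at $\pm(\frac12+y/d)$.

\para
Consider the upper profile $\rho$ of $v$ in a $j$-system; the lower one is treated in the same way. Giving $v$ the core as its interval removes all constraints between $v$ and its neighbors. Do this, and then impose the conditions $X_w\ge-\frac12+y/d$ on the neighbors $w$ one at a time. We obtain
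\begin{equation}\label{eq:product}
  \rho(y)=\frac1\ell\prod_{w\sim v}(1-\pi_w),\qquad 1-2s\le\ell\le1+2s,
\end{equation}
where $\pi_w\le3s$ is the probability that $w$ fails its condition, given that the earlier neighbors satisfy theirs. At most $j(\kappa d+1)\le2j\kappa d$ neighbors of $v$ lie in the $j$ closed neighborhoods. For every other neighbor $w$ we have $\pi_w=d^{-1}\int_{-y}^\Lambda\rho_w$, where $\rho_w$ is the lower profile of $w$ in a $(j+1)$-system at $w$.

\para
Suppose that all profiles in $(j+1)$-systems lie between $\sigma_{-a}$ and $\sigma_a$, where $a\ge0$. Taking logarithms in \eqref{eq:product} and using \eqref{eq:sigma} gives
\[
  \log\sigma_{-a}+\log\frac{1+\tau e^{\lambda a}}{1+\tau}-\eps_j
  \le\log\rho\le
  \log\sigma_a+\log\frac{1+\tau e^{-\lambda a}}{1+\tau}+\eps_j,
\]
where $\eps_j=C(j+1)\kappa(1+\Lambda)^2$. The first of the two logarithmic corrections is at least $\tau a$, by concavity. The second is at most $-\frac\tau4\min(a,1)$. If $a\ge\theta$ and $\eps_j\le\theta^2/8$, it follows that
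\begin{equation}\label{eq:contract}
  \sigma_{-a'}\le\rho\le\sigma_{a'},\qquad a'=a-\frac\tau{16}\min(a,1).
\end{equation}

\para
By \eqref{eq:product}, every profile lies between $e^{-4\Lambda-1}$ and $1+\tau/4$. It therefore lies between $\sigma_{-a_0}$ and $\sigma_{a_0}$ for $a_0=6\Lambda+2$. Starting from $a_0$, the map $a\mapsto a'$ reaches a value at most $\theta$ after $K=O(\theta^{-1}\log(1/\theta))$ steps. For $j\le K$ we have $\eps_j=O(\theta^3\log^3(1/\theta))$, which is at most $\theta^2/8$. Apply \eqref{eq:contract} for $j=K,K-1,\ldots,1$. This shows that every profile in a $1$-system is $(1+O(\theta))\sigma_0$. In particular the estimate for $f_v$ holds, because $\sigma_0(\Lambda)=\tau$.

\para
Finally, condition on $X_v=\frac12+y/d$. This cuts the intervals of the neighbors of $v$ at $-\frac12+y/d$. Restoring the full interval to $w$ changes the normalization by a factor $1+O(s)$, and yields a $1$-system at $w$. The conditional density of $X_w$ at $X_v-1$ is therefore $(1+O(\theta))\sigma_0(-y)$. Since $\sigma_0(y)\sigma_0(-y)=-\sigma_0'(y)$,
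\[
  F_{vw}=\frac{1+O(\theta)}d\int_{-\Lambda}^\Lambda\sigma_0(y)\sigma_0(-y)\dd y=(1+O(\theta))\frac{1-\tau}d.\qedhere
\]
\end{proof}

\begin{lemma}[Volume of the standard box]\label{lem:standard}
For the value of $s$ corresponding to $\tau=\theta$,
\[
  \log B_s(G)=\frac nd\left(\zeta+O(\theta\log(1/\theta))\right).
\]
\end{lemma}

\begin{proof}
We have $B_0=1$ and, by symmetry, $\partial_s\log B_s=2\sum_vf_v$. So $\log B_s$ equals $(1+O(\theta))\frac{2n}d\int\tau\dd\Lambda$, where $\tau$ decreases from $1$ to $\theta$. Integrating by parts,
\[
  \int\tau\dd\Lambda=\frac{\theta\log(1/\theta)}{1+\theta}+\int_\theta^1\frac{\log(1/\tau)}{1+\tau}\dd\tau=\frac{\pi^2}{12}+O(\theta\log(1/\theta)).\qedhere
\]
\end{proof}

\subsection{Covering by Boxes}

Assume now that $G$ is connected. Fix a vertex $o$, and let $X$ be uniform on the Lipschitz functions with $x_o\in[0,1]$. This set has volume $Z(G)$. Put
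\[
  M_v=\max_{w\sim v}X_w,\qquad m_v=\min_{w\sim v}X_w,\qquad \ell_v=2-M_v+m_v.
\]
The joint law of the differences of $X$ does not depend on $o$. In statements about differences we may therefore assume that, given the other coordinates, $X_v$ is uniform on $[M_v-1,m_v+1]$. This interval has length $\ell_v\le2$.

\begin{lemma}[Neighboring extremes]\label{lem:rigid}
Let $e_{vw}=m_w+1-M_v$. Then
\[
  \sum_{(v,w)}\EE|e_{vw}|\le4n,\qquad\sum_v\EE\left[\frac{(\ell_v-1)^2}{\ell_v}\right]\le\frac{2n}d.
\]
\end{lemma}

\begin{proof}
Differentiate $\Vol(tP_G)=t^{n-1}Z(G)$ at $t=1$. This shows that the densities of $X_v-X_w$ at $1$ sum to $n-1$ over all $(v,w)$. For fixed $v$ they sum to the density of $X_v$ at the top of its available interval, which is $\EE[1/\ell_v]$. Hence $\sum_v\EE[1/\ell_v]=n-1$, and
\begin{equation}\label{eq:virial}
  \sum_{(v,w)}\EE\left[e_{vw}\right]=d\sum_v\EE\left[\ell_v-1\right]\ge d\sum_v\EE\left[\frac{(\ell_v-1)^2}{\ell_v}\right]\ge0.
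\end{equation}
Next, condition on all coordinates except $X_w$, where $w\sim v$. The part of $[M_w-1,m_w+1]$ lying above the values of all other neighbors of $v$ has length at least $(e_{vw})_+$. Therefore $\EE[(e_{vw})_+]\le2\,\PP(X_w=M_v)$. Summing gives $\sum_{(v,w)}\EE[(e_{vw})_+]\le2n$, and both claims follow from \eqref{eq:virial}.
\end{proof}

\smallskip
\noindent
For $L,U\in\RR^V$, let $B(L,U)$ be the volume of the set of Lipschitz functions with $L\le x\le U$.

\begin{lemma}[One box suffices]\label{lem:cover}
There are $L,U\in\RR^V$ such that
\begin{gather}
  \log Z(G)\le\log B(L,U)+O\left(\frac{\kappa n\log d}d\right),\label{eq:cover}\\
  \sum_v|U_v-L_v-1|=O\left(\frac n{\sqrt d}\right),\qquad
  \sum_{(v,w)}|U_v-L_w-1|=O\left(n\log\frac1\kappa\right).\label{eq:shape}
\end{gather}
\end{lemma}

\begin{proof}
We first find a small set of vertices whose extremes predict all the others. Let $\delta(v,z)=\EE|M_z-m_v-1|$, and let $\delta_v$ be the mean of $\delta(v,z)$ when $z$ is the end of a three-step random walk from $v$. Along a walk $v,v_1,v_2,z$ we have
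\[
  m_v+1-M_z=e_{v_1v}-e_{v_1v_2}+e_{zv_2},
\]
so $\sum_v\delta_v\le12n/d$ by Lemma~\ref{lem:rigid}. The walk ends at a given vertex with probability at most $d^{-3}(\kappa d^2+d)\le2\kappa/d$. By Markov's inequality, the set $S_v$ of possible endpoints $z$ with $\delta(v,z)\le2\delta_v$ has at least $d/(4\kappa)$ elements.

\para
Go through the vertices in increasing order of $\delta_v$, and keep $S_v$ if it misses all sets kept earlier. Form $S$ by choosing one point from each kept set. Then $1\le|S|\le4\kappa n/d$. Every $S_v$ meets a kept set $S_{v'}$ with $\delta_{v'}\le\delta_v$; let $z(v)$ be the chosen point of $S_{v'}$. It is within distance $9$ of $v$, and the triangle inequality gives $\delta(v,z(v))\le6\delta_v$. Put
\[
  \eta_v=\delta(v,z(v))+\PP(\ell_v<1/2)+1/d,\qquad r_v=13\eta_v\log(1/\kappa).
\]
Lemma~\ref{lem:rigid} implies that $\sum_v\eta_v=O(n/d)$.

\para
Writing $z=z(v)$, we claim that
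\begin{equation}\label{eq:tail}
  \PP(X_v>M_z+r_v)\le2\kappa\eta_v.
\end{equation}
If $z\sim v$ then $X_v\le M_z$, and if $13\eta_v>2$ then $X_v\le M_z+8\le M_z+r_v$. Assume that neither holds, and let $\varphi(t)=\PP(X_v-M_z\ge t)$. The function $X_v-M_z$ is concave in $X$, so $\varphi$ is log-concave by Pr\'ekopa's theorem. Since $M_z$ does not involve $X_v$,
\[
  \varphi(t)=\EE\left[\min\left\{1,\frac{(m_v+1-M_z-t)_+}{\ell_v}\right\}\right].
\]
It follows that $\varphi(0)\le2\eta_v$ and $\varphi(-13\eta_v)\ge(13\eta_v-\delta(v,z))/2\ge6\eta_v$. Log-concavity now gives $\varphi(13\eta_vj)\le2\eta_v3^{-j}$ for all real $j\ge0$, which proves \eqref{eq:tail}. By the symmetry $X\mapsto-X$, the same bound holds for the event $X_v<m_z-r_v$.

\para
Let $T$ be the set of $v$ with $X_v\notin[m_{z(v)}-r_v,M_{z(v)}+r_v]$, so that $\EE|T|=O(\kappa n/d)$. Define
\[
  U_v=\frac{\lceil dM_{z(v)}\rceil}d+r_v+8\cdot\mathbf 1_{v\in T},\qquad
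  L_v=\frac{\lfloor dm_{z(v)}\rfloor}d-r_v-8\cdot\mathbf 1_{v\in T}.
\]
Then $L\le X\le U$ always, and
\[
  \sum_v\EE|U_v-(m_v+1)|+\sum_v\EE|L_v-(M_v-1)|=O\left(\frac nd\log\frac1\kappa\right).
\]
Together with Lemma~\ref{lem:rigid} and Cauchy--Schwarz, this shows that \eqref{eq:shape} holds in expectation. By Markov's inequality, with probability at least $1/4$ both \eqref{eq:shape} and $|T|=O(\kappa n/d)$ hold.

\para
It remains to count the pairs $(L,U)$ arising on this event. There are $\exp(O(\kappa n\log d/d))$ choices of $T$, because $\kappa\ge1/d$. Every vertex is within distance $9$ of $S$. We can thus order $S$ so that its first point is within distance $9$ of $o$ and each later point is within distance $19$ of an earlier one. In this order, each rounded value of $M_z$ or $m_z$ has $O(d)$ possibilities, for a total of $(Cd)^{2|S|}$. So there are $\exp(O(\kappa n\log d/d))$ pairs, and one of them satisfies \eqref{eq:cover}.
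\end{proof}

\subsection{Completing the Proof}

The lower bound for arbitrary regular graphs is obtained by removing short cycles. A \emph{$2$-lift} of $G$ has two copies of each vertex, with a perfect matching between the copies of $u$ and those of $v$ for each edge $uv$.

\begin{lemma}[Lifts]\label{lem:lift}
For every $d$-regular graph $G$ there is a $d$-regular graph $G'$ of girth at least five such that, for all $s$,
\[
  \frac{\log B_s(G)}{|V(G)|}\ge\frac{\log B_s(G')}{|V(G')|}.
\]
\end{lemma}

\begin{proof}
Given a Lipschitz function on a $2$-lift, let $x_v^+$ and $x_v^-$ be the larger and smaller of its values over $v$. Both $x^+$ and $x^-$ are Lipschitz on $G$. Call $uv$ rigid if $|x_u^+-x_v^-|>1$ or $|x_u^--x_v^+|>1$. Across a rigid edge, the placement of the two values over $u$ determines their placement over $v$. A pair $(x^+,x^-)$ therefore comes from at most $2^j$ functions, where $j$ is the number of components of the spanning subgraph of rigid edges. Equality holds for two disjoint copies of $G$. Integrating shows that every $2$-lift has box volume at most $B_s(G)^2$.

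\para
If $G$ has girth $g$ and $N$ cycles of length $g$, a random $2$-lift has girth at least $g$ and has $N$ such cycles on average. The disconnected double copy has $2N$, so some lift has fewer than $N$. Iterating, we reach girth five.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Since $\log c(G)$ is a weighted average over components, we may assume that $G$ is connected. We may also assume that $d$ is large: for (i) because $c(G)\ge1$, and for (ii) because $1\le\kappa d$.

\para
Apply Lemma~\ref{lem:standard} to $G'$ with $\kappa=1/d$. For the resulting $s\le\log d/(4d)$, Lemma~\ref{lem:lift} gives $\log B_s(G)\ge\frac nd(\zeta-O(d^{-1/4}\log d))$. In particular $B_s(G)\ge2$, so $Z(G)\ge B_s(G)/(4s)$ by Lemma~\ref{lem:box}(b). Hence
\begin{equation}\label{eq:universal}
  \log Z(G)\ge\frac nd\left(\zeta-O(d^{-1/4}\log d)\right)+\log d-\log\log d.
\end{equation}
This proves (i), and also the lower bound in (ii).

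\para
For the upper bound in (ii), take $s$, $f_v$ and $F_{vw}$ from Lemma~\ref{lem:profile} with $\tau=\theta$, and take $(L,U)$ from Lemma~\ref{lem:cover}. By Pr\'ekopa's theorem, $\log B(L,U)$ is concave in $(L,U)$. At the box $J_s^V$, its partial derivatives in $U_v$ and $L_v$ are $f_v$ and $-f_v$. It lies below its tangent plane there, so
\begin{equation}\label{eq:tangent}
  \log B(L,U)\le\log B_s(G)+\sum_vf_v\beta_v,\qquad\beta_v:=U_v-L_v-1-2s.
\end{equation}
In the box $J_s^V$, the interval available to $X_v$ has length $1+O(s)$. Its top is determined either by the end of $J_s$ or by a neighbor. Computing the density of $X_v$ at this point in two ways gives
\[
  f_v+\sum_{w\sim v}F_{vw}=1+O(s).
\]
Moreover $F_{vw}=F_{wv}$, by the symmetry $X\mapsto-X$. Therefore
\[
  \sum_vf_v\beta_v=\frac12\sum_{(v,w)}\left(\frac1d-F_{vw}\right)(\beta_v+\beta_w)+O\Bigl(s\sum_v|\beta_v|\Bigr).
\]
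We have $|1/d-F_{vw}|=O(\theta/d)$, $s\le\log(1/\kappa)/d$, and
\[
  \beta_v+\beta_w=(U_v-L_w-1)+(U_w-L_v-1)-4s.
\]
By \eqref{eq:shape} and $d^{-1/2}\le\theta$, it follows that $\sum_vf_v\beta_v=O(\frac nd\,\theta\log(1/\kappa))$. Combining this with \eqref{eq:cover}, \eqref{eq:tangent} and Lemma~\ref{lem:standard}, we obtain
\[
  \log Z(G)\le\frac nd\left(\zeta+O\left(\kappa^{1/4}\log\frac1\kappa+\kappa\log d\right)\right).
\]
Dividing by $n-1$ proves (ii). For the hypercube, take $\kappa=2/d$.
\end{proof}

\begin{remark}\label{rem:sharp}
The condition $\kappa\log d\to0$ is necessary for the constant $\pi^2/6$ to hold in general. Let $r$ be a power of two, and join nonzero vectors $x,y\in\mathbb F_r^{2j}$ when $\langle x,y\rangle=1$ for a fixed symplectic form. This graph is connected and regular of degree $d=r^{2j-1}$. Its codegrees are at most $\kappa d$ with $\kappa=1/r$, and it has fewer than $d/\kappa$ vertices. For any $a>0$ we can let $r,j\to\infty$ so that $\kappa\log d\to a$. Then \eqref{eq:universal} gives $\liminf d\log c(G)\ge\pi^2/6+a$.
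\end{remark}

\begin{remark}
Section~5 determines $\gamma(d)$ from the Poisson Galton--Watson tree, but it does not give a closed formula. We also do not claim that the factor $\log^6d$ in Theorem~\ref{thm:main} or the exponent $5/4$ in Theorem~\ref{thm:regular} is optimal.
\end{remark}

\end{document}
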